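\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\Th}{\Theta}
\newcommand{\e}{\mathsf e}
\newcommand{\p}{\mathsf p}
\newcommand{\hrow}[1]{\widetilde{\mathsf h}_{#1}}
\newcommand{\ttp}[1]{(t;t)_{#1}}
\newcommand{\tbin}[2]{\genfrac[]{0pt}{}{#1}{#2}_t}
\newcommand{\RD}{\mathrm{RD}}
\newcommand{\RP}{\mathrm{RP}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\touch}{\operatorname{touch}}
\newcommand{\ret}{\operatorname{ret}}
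\newcommand{\Blk}{\mathcal B}
\newcommand{\LLT}{\mathcal G}

\title[The rectangular Delta conjectures at $q=1$]
{Theta operators at $q=1$, decorated paths, and the rectangular Delta conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the two univariate rectangular Delta conjectures of Iraci, Pagaria,
Paolini and Vanden Wyngaerd, together with a compositional refinement. These
express $\Th_{\e_k}\e_{m,n}$ and $\Th_{\e_k}\p_{m,n}$ at $q=1$ as area
generating functions of decorated paths in a rectangle. We start from the theorem
of Haglund and Tewari that power-sum Theta operators specialize to derivations.
Integrating the derivations gives a kernel in which the subscript and the argument
play symmetric roles. From this symmetry we also deduce that every Theta operator
with a Schur positive subscript preserves $\e$-positivity at $q=1$.
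\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $\Lambda$ for the algebra of symmetric functions with coefficients in
$\mathbb Q(q,t)$. The Shuffle theorem \cite{HHLRU,CM} identifies $\nabla\e_n$
with a generating function of labeled Dyck paths in a square, where $t$ records
the area and $q$ records the statistic dinv. It has two well-known extensions.
In the first the square becomes an $m\times n$ rectangle and $\nabla\e_n$ becomes
a function $\e_{m,n}$ produced by the elliptic Hall algebra. This is the
\emph{rational Shuffle theorem}, conjectured by Bergeron, Garsia, Sergel Leven and
Xin \cite{BGLX} and proved by Mellit \cite{Mel}. In the second $k$ rises of the
path are decorated. This is the rise version of the \emph{Delta conjecture} of
Haglund, Remmel and Wilson \cite{HRW}, proved in \cite{DM,BHMPS}. Its algebraic
side is $\Th_{\e_k}\nabla\e_n$, where $\Th_f$ is the Theta operator of D'Adderio,
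Iraci and Vanden Wyngaerd \cite{DIV}.

Iraci, Pagaria, Paolini and Vanden Wyngaerd \cite{IPPV} proposed a common
generalization. They take paths in an $(m+k)\times(n+k)$ rectangle with $k$
decorated rises, and measure area against a \emph{broken diagonal} that has slope
$1$ in the decorated rows and slope $n/m$ in the others. We write $\RP(m,n;k)$ for
the set of these paths and $\RD(m,n;k)$ for those that stay weakly above the broken
diagonal. The labelings of a path $P$ are enumerated by a product $\e_P$ of
elementary symmetric functions. A function $\p_{m,n}$ takes the place of
$\nabla\omega\p_n$ in the square paths theorem \cite{LW,Ser}. All definitions are
given in Section~\ref{sec:prelim}.

\begin{conj}[{\cite[\S4]{IPPV}}]\label{conj:main}
Let $m,n\ge1$ and $k\ge0$, and put $d=\gcd(m,n)$. Then
\begin{align}
\Th_{\e_k}\e_{m,n}\big|_{q=1}
&=\sum_{P\in\RD(m,n;k)}t^{\area(P)}\,\e_P,\label{eq:conjD}\\
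\frac{[m+k]_q}{[d]_q}\,\Th_{\e_k}\p_{m,n}\Big|_{q=1}
&=\sum_{P\in\RP(m,n;k)}t^{\area(P)}\,\e_P.\label{eq:conjP}
\end{align}
\end{conj}

These are the \emph{univariate rectangular Delta conjectures}. They are posed at
$q=1$, without a dinv statistic, and our results concern this specialization only.
For $k=0$ the identity \eqref{eq:conjD} follows from the rational Shuffle theorem,
and for $m=n$ it follows from the Delta theorem. Subsequent work has settled the
Theta conjecture in the square \cite{II,BGLQZ} and has given a rectangular theorem
for decorated falls, with a skewing operator in place of $\Th_{\e_k}$ \cite{IPP}.
We know of no earlier proof of either identity for general $m$, $n$ and $k$.

\begin{thm}\label{thm:intromain}
Conjecture~\ref{conj:main} holds for all $m$, $n$ and $k$.
\end{thm}

The idea behind the proof is due to Haglund and Tewari \cite{HT}. They found that
when one Macdonald parameter is set to $1$, the operators $\Th_{\p_r}$ become
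commuting derivations. Hence $\sum_ku^k\Th_{\e_k}$ becomes a ring homomorphism
\cite[Rem.~3.12]{HT}. They evaluate it on Macdonald functions of a single row in
order to study cumulants. Our observation is that decorating a path is also a
multiplicative operation, with one factor for each column of an undecorated path.
It is therefore enough to compare the two sides on a single $\e_r$.

\subsection{Blocks and the compositional theorem}
A \emph{block} is the piece of a decorated path that lies over one column of the
undecorated path. Let $\Blk_{r,k}$ be the set of blocks with $r$ undecorated and
$k$ decorated vertical steps. Each block $w$ carries a statistic $\lev(w)$; see
Definition~\ref{def:block}.

\begin{thm}\label{thm:introblock}
For $r\ge1$ and $k\ge0$ we have
\[
\Th_{\e_k}\e_r\big|_{q=1}=\sum_{w\in\Blk_{r,k}}t^{\lev(w)}\,\e_w .
\]
\end{thm}

The passage from blocks to paths keeps track of the points where a path touches
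its diagonal. Write $(m,n)=(ad,bd)$. The compositional form of the rational Shuffle
theorem decomposes $\e_{m,n}$ as a sum of functions $F_{a,b}(C_\alpha)$ indexed by
the compositions $\alpha$ of $d$. We obtain the following refinement, which
implies both halves of Conjecture~\ref{conj:main}.

\begin{thm}\label{thm:introcomp}
For every $\alpha\vDash d$ and every $k\ge0$ we have
\[
\Th_{\e_k}F_{a,b}(C_\alpha)\big|_{q=1}
=\sum_{\substack{P\in\RD(m,n;k)\\ \touch(P)=\alpha}}t^{\area(P)}\,\e_P .
\]
\end{thm}

\subsection{Schur subscripts}
We call a symmetric function \emph{$\e$-positive} if it is a
$\mathbb Z_{\ge0}[t]$-linear combination of the $\e_\mu$. The identity that proves
Theorem~\ref{thm:introblock} exchanges the subscript of a Theta operator with its
argument. Applied to the LLT expansions of \cite{HT} it gives a result for all
subscripts.

\begin{thm}\label{thm:intropos}
Let $g\in\Lambda$ have no constant term and no pole at $q=1$. If $g|_{q=1}$ is
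$\e$-positive, then so is $\Th_{\mathsf s_\lambda}g|_{q=1}$ for every partition
$\lambda$. In particular $\Th_{\mathsf s_\lambda}\e_{m,n}|_{q=1}$ is $\e$-positive.
\end{thm}

Theorem~\ref{thm:schur} gives the coefficients explicitly. The closest earlier
results are those of Iraci and Romero \cite{IR}, who found $\e$-positive expansions
for a related family of Delta and Theta operators at $t=1$, and those of D'Adderio,
Interdonato, Iraci and Pagaria \cite{DIIP} on Theta and Negu\c{t} operators. As
explained in \cite[\S1.3]{HT}, the latter yield an $\e$-positive expansion of
$\Th_{\e_\lambda}\e_1$ at $q=1$. Since $\e_r=\Th_{\e_{r-1}}\e_1$, the positivity in
Theorem~\ref{thm:introblock} is thus already known. We need its particular
combinatorial form, which we derive without using \cite{IR} or \cite{DIIP}.

\subsection{Outline}
Section~\ref{sec:prelim} defines the paths and states the results that we quote.
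In Section~\ref{sec:integrate} we integrate the derivations and prove the
reciprocity identity. Section~\ref{sec:blocks} turns this identity into a recursion
for blocks. Theorems~\ref{thm:intromain} and~\ref{thm:introcomp} are proved in
Section~\ref{sec:paths}, and Theorem~\ref{thm:intropos} in Section~\ref{sec:schur}.

\section{Preliminaries and conventions}\label{sec:prelim}

Throughout, $m,n\ge1$ and $(m,n)=(ad,bd)$ with $a$ and $b$ coprime. We use the
notation
\[
[i]_q=\frac{1-q^i}{1-q},\qquad
\ttp i=\prod_{j=1}^i(1-t^j),\qquad
\tbin ij=\frac{\ttp i}{\ttp j\,\ttp{i-j}} .
\]
The number of parts of a composition $\alpha$ is $\ell(\alpha)$.

\subsection{Decorated paths}
We encode paths as words in three letters: $N$ for a north step, $N^*$ for a
decorated north step, and $E$ for an east step. The first two letters are
\emph{vertical}. A \emph{run} is a maximal nonempty factor consisting of vertical
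letters. A word is \emph{admissible} if each of its runs begins with $N$. This says
that only \emph{rises} are decorated, a rise being a vertical step that directly
follows another. We set
\[
\e_w=\prod_{\text{runs $R$ of $w$}}\e_{|R|}.
\]
Thus $\e_w$ is the generating function of the labelings of the vertical steps by
positive integers that increase strictly along each run.

Let $|w|_N$, $|w|_{N^*}$ and $|w|_E$ count the letters of each kind in $w$. The
\emph{height} of $w$ is
\[
\hgt(w)=\tfrac mn\,|w|_N+|w|_{N^*}-|w|_E .
\]
The height of a prefix of a path is the signed horizontal distance from its
endpoint to the broken diagonal.

\begin{defn}\label{def:paths}
The set $\RP(m,n;k)$ consists of the admissible words $P$ that end in $E$ and
satisfy $|P|_N=n$, $|P|_{N^*}=k$ and $|P|_E=m+k$. Its subset $\RD(m,n;k)$ of
\emph{decorated Dyck paths} consists of the words all of whose prefixes have
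nonnegative height. If $h_{\min}$ is the least height of a prefix of $P$, then
\[
\area(P)=\sum_{P=vNv'}\big\lfloor\hgt(v)-h_{\min}\big\rfloor ,
\]
where the sum has one term for each undecorated north step.
\end{defn}

These are the definitions of \cite[\S3]{IPPV}, where the labeled versions of the two
sets are called $\mathsf{LRP}(m+k,n+k)^{*k}$ and $\mathsf{LRD}(m+k,n+k)^{*k}$.
Every $P\in\RP(m,n;k)$ has height $0$, and $h_{\min}=0$ for a Dyck path.

The nonempty prefixes of height $0$ cut a decorated Dyck path $P$ into pieces.
Each piece begins with $N$ and has height $0$, so the number of its letters $N$ is
a positive multiple $b\alpha_i$ of $b$. We call the resulting composition $\alpha$
of $d$ the \emph{touch composition} and denote it by $\touch(P)$.

\subsection{Theta operators}
We use plethystic notation, with $X$ as the default alphabet and with
$q,t,u,z$ treated as monomials. Let $\Lambda^+$ be the span of the homogeneous
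functions of positive degree. Let $\boldsymbol\Pi$ be the operator that multiplies
the modified Macdonald polynomial $\widetilde{\mathsf H}_\mu$ by
$\prod(1-q^it^j)$, the product being over the cells $(i,j)\ne(0,0)$ of $\mu$. For a
symmetric function $f$ with rational coefficients, the Theta operator on
$\Lambda^+$ is
\[
\Th_f=\boldsymbol\Pi\;f\Big[\frac X{(1-q)(1-t)}\Big]\;\boldsymbol\Pi^{-1}.
\]

We call $g\in\Lambda$ \emph{regular} if its Schur coefficients have no pole at
$q=1$. In that case we write $\overline g=g|_{q=1}$. This lies in the algebra
$\Lambda_t$ of symmetric functions over $\mathbb Q(t)$, which is freely generated by
\[
\hrow i=\ttp i\,\mathsf h_i\big[X/(1-t)\big]\qquad(i\ge1).
\]
We put $\hrow0=1$. The following is the main input to this paper.

\begin{thm}[{\cite[Thm.~1.2, Prop.~3.11]{HT}}]\label{thm:HT}
The derivations $D_r$ of $\Lambda_t$ defined for $r\ge1$ by
\begin{equation}\label{eq:D}
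D_r\hrow i=\frac{\hrow{i+r}-\hrow i\hrow r}{t^r-1}
\end{equation}
commute with one another. If $g\in\Lambda^+$ is regular, then $\Th_{\p_\mu}g$ is
regular for every partition $\mu$, and
$\overline{\Th_{\p_\mu}g}=D_{\mu_1}D_{\mu_2}\cdots D_{\mu_{\ell(\mu)}}\overline g$.
\end{thm}

The statement in \cite{HT} is at $t=1$. The two forms are equivalent, because
exchanging $q$ and $t$ sends $\widetilde{\mathsf H}_\mu$ to
$\widetilde{\mathsf H}_{\mu'}$ and therefore commutes with $\boldsymbol\Pi$ and with
$\Th_f$.

\subsection{The rational Shuffle theorem}
The operators of Haglund, Morse and Zabrocki \cite{HMZ} are
\[
\mathbf C_jg=(-1/q)^{j-1}\,[z^j]\;g\Big[X-\frac{1-1/q}{z}\Big]\sum_{i\ge0}z^i\mathsf h_i .
\]
For $\alpha\vDash d$ put
$C_\alpha=\mathbf C_{\alpha_1}\cdots\mathbf C_{\alpha_{\ell(\alpha)}}1$.
By \cite[\S5]{HMZ} and \cite{CL} we have
\begin{equation}\label{eq:Cexp}
\e_d=\sum_{\alpha\vDash d}C_\alpha,\qquad
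\omega\p_d=\sum_{\alpha\vDash d}\frac{[d]_q}{[\ell(\alpha)]_q}\,C_\alpha .
\end{equation}

Let $F_{a,b}$ be the $\mathbb Q(q,t)$-linear map of \cite{BGLX}. It sends a function
of degree $d$ to the corresponding operator of slope $b/a$ in the elliptic Hall
algebra, applied to $1$. We choose its sign so that the next theorem holds as
written. Then $F_{1,1}=\nabla$, and we set
\[
\e_{m,n}=F_{a,b}(\e_d),\qquad \p_{m,n}=F_{a,b}(\omega\p_d).
\]
Besides linearity we need only the following specialization of Mellit's theorem.

\begin{thm}[\cite{Mel}]\label{thm:Mellit}
For every $\alpha\vDash d$ the function $F_{a,b}(C_\alpha)$ is regular, and
\[
\overline{F_{a,b}(C_\alpha)}
=\sum_{\substack{\pi\in\RD(m,n;0)\\ \touch(\pi)=\alpha}}t^{\area(\pi)}\,\e_\pi .
\]
\end{thm}

\section{Integrating the derivations}\label{sec:integrate}

Let $Y$ be a second alphabet. We work in the completion of
$\Lambda_t(X)\otimes\Lambda_t(Y)$ by total degree, and adjoin the variables $z$ and
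$u$ in degree one when they are needed. The $D_r$ act on the first factor. Define
\[
\mathcal D=\sum_{r\ge1}\frac{(-1)^{r-1}}r\,\p_r[Y]\,D_r,
\qquad
\theta_Y=\exp\mathcal D .
\]
Since $\mathcal D$ is a derivation that raises the degree, $\theta_Y$ is a
well-defined ring homomorphism. The coefficient of $\p_\mu[Y]$ in $\theta_Y$ is
$(-1)^{|\mu|-\ell(\mu)}D_{\mu_1}\cdots D_{\mu_{\ell(\mu)}}/\langle\p_\mu,\p_\mu\rangle$.
Theorem~\ref{thm:HT} therefore gives, for regular $g\in\Lambda^+$,
\begin{equation}\label{eq:pairing}
\overline{\Th_fg}=\big\langle\theta_Y\overline g,\ (\omega f)[Y]\big\rangle_Y ,
\qquad\text{and in particular}\qquad
\theta_u\overline g=\sum_{k\ge0}u^k\,\overline{\Th_{\e_k}g}.
\end{equation}
Here the bracket is the Hall inner product in $Y$, and $\theta_u$ is obtained by
specializing $Y$ to the single variable $u$.

\subsection{A closed form}
For a variable $\xi$ set
\begin{equation}\label{eq:G}
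G_Y(\xi)=\exp\Big(\sum_{r\ge1}\frac{(-1)^{r-1}\p_r[Y]\,\xi^r}{r\,(t^r-1)}\Big)
=\sum_{i\ge0}\frac{(-\xi)^i}{\ttp i}\,\hrow i[Y].
\end{equation}
The second equality is the generating function of the $\mathsf h_i[Y/(1-t)]$. The
exponential form shows that
\begin{equation}\label{eq:Gprops}
G_{Y+Y'}=G_Y\,G_{Y'},\qquad
G_Y(t\xi)=G_Y(\xi)\sum_{r\ge0}\e_r[Y]\,\xi^r .
\end{equation}
Let $L$ be the map $\xi^i\mapsto\hrow i[X]$, extended linearly to power series in
$\xi$ whose coefficients do not involve $X$. For $s\ge0$ define
\begin{equation}\label{eq:Z}
Z_s[X,Y]=L(\xi^sG_Y)=\sum_{i\ge0}\frac{(-1)^i}{\ttp i}\,\hrow{i+s}[X]\,\hrow i[Y].
\end{equation}
We abbreviate $Z_0$ to $Z$. This series has constant term $1$, and
$Z[X,Y]=Z[Y,X]$.

\begin{lem}\label{lem:tilt}
For every power series $\varphi(\xi)$ whose coefficients do not involve $X$, we have
\[
\theta_YL(\varphi)=\frac{L(\varphi\,G_Y)}{Z[X,Y]} .
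\]
In particular $\theta_Y\hrow s=Z_s[X,Y]/Z[X,Y]$.
\end{lem}

\begin{proof}
Put $V=\log G_Y$. The rule \eqref{eq:D} also holds for $i=0$, where both sides
vanish. By linearity it gives
\[
\mathcal DL(\varphi)=L(\varphi V)-L(\varphi)L(V).
\]
Introduce a variable $\tau$ and let $A_\varphi=L(\varphi e^{\tau V})$. In each
degree this is a polynomial in $\tau$. The last display applied to
$\varphi e^{\tau V}$ reads
\[
(\partial_\tau-\mathcal D)A_\varphi=L(V)\,A_\varphi .
\]
The factor $L(V)$ does not depend on $\varphi$, and $\partial_\tau-\mathcal D$ is a
derivation. It therefore annihilates the quotient $A_\varphi/A_1$. At $\tau=0$ this
quotient equals $L(\varphi)$. Comparing coefficients of powers of $\tau$ gives
$A_\varphi/A_1=e^{\tau\mathcal D}L(\varphi)$, and we set $\tau=1$.
\end{proof}

\begin{rem}
If the $\hrow i$ are read as the moments of a measure, then $\theta_Y$ multiplies
the measure by $G_Y$ and renormalizes it. This is how Moser \cite{Mos} solves the
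finite Toda lattice.
\end{rem}

\subsection{Reciprocity}
We want the values of $\theta_Y$ on the elementary symmetric functions. Write
$\mathcal E(z)=\sum_{r\ge0}\e_r[X]\,z^r$.

\begin{prop}\label{prop:E}
We have
\[
\theta_Y\mathcal E(z)=\frac{Z[X,Y+tz]}{Z[X,Y+z]}
=1+z\,\frac{Z_1[X,Y+z]}{Z[X,Y+z]} .
\]
\end{prop}

\begin{proof}
On a single variable we have $\hrow i[z]=z^i$, so $L(G_z)=Z[X,z]=G_X(z)$. By
\eqref{eq:Gprops} it follows that $\mathcal E(z)=L(G_{tz})/L(G_z)$. Apply the ring
homomorphism $\theta_Y$ and use Lemma~\ref{lem:tilt} on the numerator and on the
denominator. The factors $Z[X,Y]$ cancel, and $G_zG_Y=G_{Y+z}$ gives the first
equality. For the second note that $G_{tz}(\xi)=G_z(t\xi)=(1+z\xi)\,G_z(\xi)$.
\end{proof}

The next identity moves the shift of indices in $Z_1$ from one alphabet to the other.

\begin{prop}\label{prop:recip}
We have
\[
Z_1[X,Y]=\sum_{s\ge0}\e_{s+1}[X]\;Z_s[Y,X].
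\]
\end{prop}

\begin{proof}
Compute $\big(G_X(t\xi)-G_X(\xi)\big)/\xi$ once from the series in \eqref{eq:G} and
once from \eqref{eq:Gprops}. This gives
\[
\sum_{i\ge0}\frac{(-\xi)^i}{\ttp i}\,\hrow{i+1}[X]
=\sum_{s\ge0}\e_{s+1}[X]\,\xi^s\,G_X(\xi).
\]
Now replace each $\xi^i$ by $\hrow i[Y]$ and compare with \eqref{eq:Z}.
\end{proof}

\section{A block expansion of \texorpdfstring{$\Th_{\e_k}\e_r$}{Theta e}}\label{sec:blocks}

\begin{defn}\label{def:block}
The \emph{level} of a word $v$ is $|v|_{N^*}-|v|_E$. A \emph{block} is an admissible
word of level $0$ whose prefixes all have nonnegative level. For any word $w$ let
$\lev(w)$ be the sum, over the letters $N$ of $w$, of the level of the preceding
prefix. We write $\Blk_{r,k}$ for the set of blocks with $r$ letters $N$ and $k$
letters $N^*$, and $\Blk_r$ for the union of these sets over $k$.
\end{defn}

A nonempty block begins with $N$, so $\Blk_0$ contains only the empty word. Give a
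word $w$ the weight
\[
\operatorname{wt}(w)=z^{|w|_N}\,u^{|w|_{N^*}}\,t^{\lev(w)} .
\]
For a word in the vertical letters alone, $\lev$ counts the pairs in which an $N^*$
precedes an $N$. MacMahon's theorem \cite[Prop.~1.7.1]{Sta} and the addition formula
for $\mathsf h_s$ then give
\begin{equation}\label{eq:RS}
\sum_{v\in\{N,N^*\}^s}\operatorname{wt}(v)
=\sum_{j=0}^s\tbin sj\,z^{s-j}u^j=\hrow s[z+u].
\end{equation}

The following theorem is Theorem~\ref{thm:introblock} in view of \eqref{eq:pairing}.

\begin{thm}\label{thm:block}
For every $r\ge0$ we have
\[
\theta_u\e_r=\sum_{w\in\Blk_r}u^{|w|_{N^*}}\,t^{\lev(w)}\,\e_w .
\]
\end{thm}

\begin{proof}
Consider the equation
\begin{equation}\label{eq:rec}
\Phi(z)=1+z\sum_{s\ge0}\e_{s+1}\sum_{j=0}^s\tbin sj\,z^{s-j}u^j\,
\Phi(z)\Phi(tz)\cdots\Phi(t^{j-1}z),
\end{equation}
in which the product is empty for $j=0$. It expresses the coefficient of $z^r$ in
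$\Phi$ through the coefficients of lower powers of $z$. It therefore has a unique
solution in $\Lambda_t[[z,u]]$. We show that both
$\sum_w\operatorname{wt}(w)\,\e_w$, summed over all blocks, and
$\theta_u\mathcal E(z)$ are solutions.

Let $w$ be a nonempty block. Its first run is $Nv$, where $v$ is a word in the
vertical letters. Suppose that $v$ has length $s$ and contains $j$ letters $N^*$.
If $j=0$ then no $E$ can follow, so $w=Nv$. Otherwise an $E$ follows the run. Mark
the letters $E$ at which the level first drops to $j-1,j-2,\dots,0$. This factors
$w$ as
\[
w=Nv\;Ew_{j-1}\;Ew_{j-2}\cdots Ew_0 ,
\]
and each $w_i$ is a possibly empty block. Conversely every word of this shape is a
block with first run $Nv$. No run meets two of the factors $Nv,w_{j-1},\dots,w_0$,
so $\e_w=\e_{s+1}\prod_i\e_{w_i}$. The factor $w_i$ starts at level $i$, so
\[
\lev(w)=\lev(v)+\sum_{i=0}^{j-1}\big(\lev(w_i)+i\,|w_i|_N\big).
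\]
Summing over $v$ with \eqref{eq:RS} shows that the generating function of blocks
satisfies \eqref{eq:rec}.

For the algebraic side, split a word of length $s+i$ in \eqref{eq:RS} after its
first $s$ letters. If $j$ of these are $N^*$, then each later $N$ contributes an
extra factor $t^j$. Thus
\[
\hrow{s+i}[z+u]=\sum_{j=0}^s\tbin sj\,z^{s-j}u^j\,\hrow i[t^jz+u].
\]
Multiplying by $(-1)^i\hrow i[X]/\ttp i$ and summing over $i$ gives
\[
Z_s[z+u,X]=\sum_{j=0}^s\tbin sj\,z^{s-j}u^j\,Z[X,t^jz+u].
\]
Put $\Psi(z)=\theta_u\mathcal E(z)$. By the second equality in
Proposition~\ref{prop:E} and by Proposition~\ref{prop:recip},
\[
\Psi(z)=1+z\sum_{s\ge0}\e_{s+1}\sum_{j=0}^s\tbin sj\,z^{s-j}u^j\,
\frac{Z[X,t^jz+u]}{Z[X,z+u]} .
\]
By the first equality in Proposition~\ref{prop:E}, the product
$\Psi(z)\Psi(tz)\cdots\Psi(t^{j-1}z)$ telescopes to the last quotient. Hence $\Psi$
also satisfies \eqref{eq:rec}.
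\end{proof}

The telescoping in the last step is the one familiar from Garsia's $q$-Lagrange
inversion \cite{Gar}.

\begin{eg}\label{eg:block}
The set $\Blk_{2,1}$ consists of $NNN^*E$, $NN^*NE$ and $NN^*EN$. These give
\[
\overline{\Th_{\e_1}\e_2}=(1+t)\,\e_3+\e_2\e_1 .
\]
More generally, a block with one decoration is determined by the number $s$ of
letters $N$ before its $E$ and by the position of $N^*$. Hence
$D_1\e_r=\sum_{s=1}^r[s]_t\,\e_{s+1}\e_{r-s}$.
\end{eg}

\section{The rectangular Delta theorems}\label{sec:paths}

\subsection{Dyck paths}
We first show that a decorated Dyck path is an undecorated one in which each column
has been replaced by a block.

\begin{lem}\label{lem:contract}
The elements of $\bigcup_k\RD(m,n;k)$ are exactly the words
\begin{equation}\label{eq:factor}
P=w_1E\,w_2E\cdots w_mE,\qquad w_i\in\Blk_{r_i},
\end{equation}
for which $\pi=N^{r_1}E\cdots N^{r_m}E$ lies in $\RD(m,n;0)$. The factorization is
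unique, and
\[
\area(P)=\area(\pi)+\sum_i\lev(w_i),\qquad
\e_P=\prod_i\e_{w_i},\qquad
\touch(P)=\touch(\pi).
\]
\end{lem}

\begin{proof}
Read an admissible word from left to right while keeping a counter that starts at
$0$. A letter $N$ leaves the counter unchanged and a letter $N^*$ raises it by one.
A letter $E$ lowers it by one if it is positive. Otherwise the counter stays at $0$
and we call this $E$ \emph{free}. For a prefix $v$ let $c(v)$ be the value of the
counter after reading $v$, and let $v^\circ$ be the subword formed by the letters
$N$ and the free letters $E$. Induction on the length of $v$ gives
\begin{equation}\label{eq:height}
\hgt(v)=\hgt(v^\circ)+c(v).
\end{equation}

Suppose that $P$ is a decorated Dyck path and put $\pi=P^\circ$. The counter is $0$
after a free $E$. By \eqref{eq:height}, every prefix of $\pi$ that ends in $E$ has
nonnegative height, and hence so does every prefix of $\pi$. For $v=P$ the identity
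\eqref{eq:height} writes $0$ as a sum of two nonnegative numbers, so both vanish.
It follows that $\pi$ has $m$ letters $E$, ends in $E$, and lies in $\RD(m,n;0)$.
The free letters cut $P$ into $m+1$ admissible factors. In each of them the counter
equals the level, and it starts and ends at $0$. These factors are therefore blocks.
The last one contains no $N$ and so is empty. This gives \eqref{eq:factor}.

Conversely let $P$ have the form \eqref{eq:factor} with $\pi\in\RD(m,n;0)$. Then $P$
is admissible and its free letters are exactly the displayed ones. This proves
uniqueness, and \eqref{eq:height} shows that $P$ is a decorated Dyck path.

The counter at a letter $N$ is an integer, equal to the level at that letter within
its block. Taking floors in \eqref{eq:height} gives the formula for the area. The
formula for $\e_P$ holds because no run crosses an $E$. Finally, if the last letter
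of a prefix $v$ belongs to a block, then $v^\circ$ ends in $N$ and has positive
height. A nonempty prefix of height $0$ must therefore end in a free $E$, where the
counter vanishes. These prefixes correspond to the nonempty prefixes of $\pi$ of
height $0$, and so the touch compositions agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:introcomp}]
By Theorem~\ref{thm:Mellit} and \eqref{eq:pairing},
\[
\sum_{k\ge0}u^k\,\overline{\Th_{\e_k}F_{a,b}(C_\alpha)}
=\sum_\pi t^{\area(\pi)}\,\theta_u\e_\pi
=\sum_\pi t^{\area(\pi)}\prod_{i=1}^m\theta_u\e_{r_i}.
\]
Here $\pi=N^{r_1}E\cdots N^{r_m}E$ runs over the paths in $\RD(m,n;0)$ with touch
composition $\alpha$, and the second equality holds because $\theta_u$ is a ring
homomorphism. Expand each factor by Theorem~\ref{thm:block}. By
Lemma~\ref{lem:contract} the result is the sum of
$u^{|P|_{N^*}}t^{\area(P)}\e_P$ over the decorated Dyck paths with touch composition
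$\alpha$. Now take the coefficient of $u^k$.
\end{proof}

\begin{eg}
Take $(m,n)=(2,3)$. The path $P=NN^*NE\,E\;NN^*E\,E$ in $\RD(2,3;2)$ has
$\pi=NNENE$ and blocks $NN^*NE$ and $NN^*E$. Its letters $N$ start at heights $0$,
$\frac53$ and $\frac13$. Thus $\area(P)=1$ and $\e_P=\e_3\e_2$.

The two paths in $\RD(2,3;0)$ give $\overline{\e_{2,3}}=t\,\e_3+\e_2\e_1$. The
Leibniz rule and Example~\ref{eg:block} then give
\[
\overline{\Th_{\e_1}\e_{2,3}}
=(t+t^2+t^3)\,\e_4+(1+t)^2\,\e_3\e_1+(1+t)\,\e_2^2+\e_2\e_1^2 ,
\]
which accounts for the ten paths in $\RD(2,3;1)$.
\end{eg}

\subsection{Arbitrary paths}
The second half of the conjecture is obtained by rotating paths, as in Bizley's
enumeration \cite{Biz} of the undecorated ones.

\begin{lem}\label{lem:cycle}
We have
\[
\sum_{P\in\RP(m,n;k)}t^{\area(P)}\,\e_P
=(m+k)\sum_{P\in\RD(m,n;k)}\frac{t^{\area(P)}\,\e_P}{\ell(\touch(P))} .
\]
\end{lem}

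\begin{proof}
An element of $\RP(m,n;k)$ is a word $v_1E\cdots v_{m+k}E$ in which each $v_i$ is
empty or is a run beginning with $N$. The cyclic group of order $m+k$ acts on
$\RP(m,n;k)$ by rotating the factors $v_iE$, and this preserves $\e_P$. Since $P$
has height $0$, a rotation changes the heights at which the steps start by a common
constant. It changes $h_{\min}$ by the same constant and so preserves the area.

Vertical letters raise the height, so $h_{\min}$ is attained by a prefix of the form
$v_1E\cdots v_iE$ with $1\le i\le m+k$. Let $\ret(P)$ be the number of such $i$.
This number is invariant under rotation, and it equals $\ell(\touch(P))$ when $P$ is
a Dyck path. The rotation that moves $v_1E\cdots v_iE$ to the end produces a Dyck
path exactly when this prefix has height $h_{\min}$. Hence exactly $\ret(P)$ group
elements carry $P$ into $\RD(m,n;k)$. For every rotation-invariant function $\phi$
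we obtain
\[
\sum_{P\in\RP(m,n;k)}\ret(P)\,\phi(P)=(m+k)\sum_{P\in\RD(m,n;k)}\phi(P).
\]
The lemma is the case $\phi(P)=t^{\area(P)}\e_P/\ret(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intromain}]
Apply $\Th_{\e_k}F_{a,b}$ to the two identities in \eqref{eq:Cexp}. Every term is
regular by Theorems~\ref{thm:HT} and~\ref{thm:Mellit}, so we may set $q=1$ and use
Theorem~\ref{thm:introcomp}. The first identity becomes \eqref{eq:conjD}. The second
becomes
\[
\overline{\Th_{\e_k}\p_{m,n}}
=d\sum_{P\in\RD(m,n;k)}\frac{t^{\area(P)}\,\e_P}{\ell(\touch(P))} .
\]
Multiplying by $(m+k)/d$ and applying Lemma~\ref{lem:cycle} gives \eqref{eq:conjP}.
\end{proof}

In the coprime case the coefficients at $q=t=1$ have a product form. Write
$m_i(\lambda)$ for the multiplicity of $i$ in a partition $\lambda$.

\begin{cor}
If $\gcd(m,n)=1$, then
\[
\Th_{\e_k}\e_{m,n}\big|_{q=t=1}
=\frac1{m+k}\sum_{\lambda\vdash n+k}
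\binom{n+k-\ell(\lambda)}k\binom{m+k}{\ell(\lambda)}
\frac{\ell(\lambda)!}{\prod_im_i(\lambda)!}\;\e_\lambda .
\]
\end{cor}

\begin{proof}
Every touch composition has one part. By \eqref{eq:conjD} and Lemma~\ref{lem:cycle}
the left side is the sum of $\e_P/(m+k)$ over $P\in\RP(m,n;k)$. A path with
$\e_P=\e_\lambda$ is obtained by placing the parts of $\lambda$ in distinct columns
among $m+k$, and then decorating $k$ of the $n+k-\ell(\lambda)$ rises.
\end{proof}

\section{Schur subscripts}\label{sec:schur}

We now use Proposition~\ref{prop:recip} with a general alphabet $Y$. Let $T$ be a
plane rooted tree, and let $\deg v$ be the number of children of a vertex $v$. List
the non-root vertices in depth-first order and let $\delta_1,\dots,\delta_p$ be their
depths. The vertical-strip LLT polynomial of $T$ is
\[
\LLT_T[X]=\sum_ct^{\operatorname{dinv}(c)}\,x_{c_1}\cdots x_{c_p}.
\]
The sum is over the words $c$ in the positive integers with $c_i<c_{i+1}$ whenever
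$\delta_{i+1}=\delta_i+1$. The statistic $\operatorname{dinv}(c)$ counts the pairs
$i<j$ such that either $\delta_i=\delta_j$ and $c_i<c_j$, or $\delta_i=\delta_j+1$
and $c_i>c_j$. The function $\LLT_T$ is symmetric, and its Schur coefficients lie in
$\mathbb Z_{\ge0}[t]$ by \cite[Prop.~5.3.1]{HHLRU}.

In our notation the tree expansion of Haglund and Tewari \cite[Prop.~6.5]{HT} states
that
\begin{equation}\label{eq:HTtree}
\theta_Y\hrow s=\sum_{T:\ \deg(\mathrm{root})=s}\LLT_T[X]
\prod_{v\ne\mathrm{root}}\e_{\deg v}[Y].
\end{equation}
For $s=0$ both sides equal $1$, the only tree being a single vertex. Put
\[
\e_T=\e_{\deg(\mathrm{root})+1}\prod_{v\ne\mathrm{root}}\e_{\deg v},
\]
and let $\mathsf h_j^\perp$ be the adjoint of multiplication by $\mathsf h_j$.

\begin{thm}\label{thm:schur}
Let $\mu=(\mu_1,\dots,\mu_\ell)$ be a nonempty partition and let $f$ be a symmetric
function with rational coefficients. Then
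\[
\overline{\Th_f\e_\mu}=\sum_{T_1,\dots,T_\ell}
\Big\langle\omega f,\ \prod_{i=1}^\ell\mathsf h_{\mu_i-1}^\perp\LLT_{T_i}\Big\rangle\,
\e_{T_1}\cdots\e_{T_\ell},
\]
where the $T_i$ range over all plane rooted trees. Only finitely many terms are
nonzero.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:tilt} the left side of \eqref{eq:HTtree} is $Z_s[X,Y]/Z[X,Y]$.
Exchange $X$ and $Y$ in \eqref{eq:HTtree}, which leaves $Z$ unchanged, and substitute
the result in Proposition~\ref{prop:recip}. We get
\[
\frac{Z_1[X,Y]}{Z[X,Y]}=\sum_T\e_T[X]\;\LLT_T[Y].
\]
For any symmetric function $H$, the coefficient of $z^j$ in $H[Y+z]$ is
$(\mathsf h_j^\perp H)[Y]$. Taking the coefficient of $z^r$ in
Proposition~\ref{prop:E} therefore gives
\[
\theta_Y\e_r=\sum_T\e_T[X]\,\big(\mathsf h_{r-1}^\perp\LLT_T\big)[Y]\qquad(r\ge1).
\]
Multiply these identities for $r=\mu_1,\dots,\mu_\ell$ and apply \eqref{eq:pairing}.
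A nonzero term involves at most $\deg f+|\mu|-\ell$ non-root vertices in all, so the
sum is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intropos}]
By \eqref{eq:pairing} the function $\overline{\Th_{\mathsf s_\lambda}g}$ depends only
on $\overline g$, and it does so $\mathbb Q(t)$-linearly. We may thus assume that
$g=\e_\mu$. The Pieri and Littlewood--Richardson rules show that each product
$\prod_i\mathsf h_{\mu_i-1}^\perp\LLT_{T_i}$ is Schur positive. Its inner product
with $\omega\mathsf s_\lambda=\mathsf s_{\lambda'}$ therefore lies in
$\mathbb Z_{\ge0}[t]$, and Theorem~\ref{thm:schur} is an $\e$-positive expansion.
The last assertion follows because $\overline{\e_{m,n}}$ is $\e$-positive by
\eqref{eq:Cexp} and Theorem~\ref{thm:Mellit}.
\end{proof}

\begin{eg}
There are two plane trees with two non-root vertices. They have
$(\e_T,\LLT_T)=(\e_3,\ \mathsf s_2+t\,\mathsf s_{11})$ and
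$(\e_2\e_1,\ \mathsf s_{11})$. With $\mu=(1)$ we obtain
\[
\overline{\Th_{\mathsf s_{11}}\e_1}=\e_3,\qquad
\overline{\Th_{\mathsf s_2}\e_1}=t\,\e_3+\e_2\e_1 .
\]
Their sum is $\overline{\Th_{\e_1}\Th_{\e_1}\e_1}=\overline{\Th_{\e_1}\e_2}$, in
agreement with Example~\ref{eg:block}.
\end{eg}

\begin{thebibliography}{99}

\bibitem{BGLQZ} H.~Bai, F.~Gu, Z.~Lin, D.~Qiu and M.~Zhang,
\emph{A proof of the Theta conjecture}, arXiv:2611.12451 (2026).

\bibitem{BGLX} F.~Bergeron, A.~Garsia, E.~Sergel Leven and G.~Xin,
\emph{Compositional $(km,kn)$-shuffle conjectures},
Int. Math. Res. Not. IMRN (2016), 4229--4270.

\bibitem{Biz} M.~T.~L.~Bizley,
\emph{Derivation of a new formula for the number of minimal lattice paths from
$(0,0)$ to $(km,kn)$}, J. Inst. Actuar. \textbf{80} (1954), 55--62.

\bibitem{BHMPS} J.~Blasiak, M.~Haiman, J.~Morse, A.~Pun and G.~H.~Seelinger,
\emph{A proof of the extended Delta conjecture},
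Forum Math. Pi \textbf{11} (2023), e6.

\bibitem{CL} M.~Can and N.~Loehr,
\emph{A proof of the $q,t$-square conjecture},
J. Combin. Theory Ser. A \textbf{113} (2006), 1419--1434.

\bibitem{CM} E.~Carlsson and A.~Mellit,
\emph{A proof of the shuffle conjecture},
J. Amer. Math. Soc. \textbf{31} (2018), 661--697.

\bibitem{DIIP} M.~D'Adderio, G.~Interdonato, A.~Iraci and R.~Pagaria,
\emph{Leaving the Hall: explicit formulas for Negu\c{t} operators},
arXiv:2608.14836 (2026).

\bibitem{DIV} M.~D'Adderio, A.~Iraci and A.~Vanden Wyngaerd,
\emph{Theta operators, refined Delta conjectures, and coinvariants},
Adv. Math. \textbf{376} (2021), 107447.

\bibitem{DM} M.~D'Adderio and A.~Mellit,
\emph{A proof of the compositional Delta conjecture},
Adv. Math. \textbf{402} (2022), 108342.

\bibitem{Gar} A.~M.~Garsia,
\emph{A $q$-analogue of the Lagrange inversion formula},
Houston J. Math. \textbf{7} (1981), 205--237.

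\bibitem{HHLRU} J.~Haglund, M.~Haiman, N.~Loehr, J.~B.~Remmel and A.~Ulyanov,
\emph{A combinatorial formula for the character of the diagonal coinvariants},
Duke Math. J. \textbf{126} (2005), 195--232.

\bibitem{HMZ} J.~Haglund, J.~Morse and M.~Zabrocki,
\emph{A compositional shuffle conjecture specifying touch points of the Dyck path},
Canad. J. Math. \textbf{64} (2012), 822--844.

\bibitem{HRW} J.~Haglund, J.~B.~Remmel and A.~T.~Wilson,
\emph{The Delta conjecture},
Trans. Amer. Math. Soc. \textbf{370} (2018), 4029--4057.

\bibitem{HT} J.~Haglund and V.~Tewari,
\emph{Theta operators at $t=1$, Macdonald cumulants, and LLT positivity},
arXiv:2609.29957 (2026).

\bibitem{II} G.~Interdonato and A.~Iraci,
\emph{The Theta conjecture}, arXiv:2609.17744 (2026).

\bibitem{IPP} A.~Iraci, R.~Pagaria and G.~Paolini,
\emph{Falling stars: a fall-decorated rational shuffle theorem}, preprint (2025).

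\bibitem{IPPV} A.~Iraci, R.~Pagaria, G.~Paolini and A.~Vanden Wyngaerd,
\emph{Rectangular analogues of the square paths conjecture and the univariate Delta
conjecture}, Comb. Theory \textbf{3} (2023); arXiv:2206.00131.

\bibitem{IR} A.~Iraci and M.~Romero,
\emph{Delta and Theta operator expansions},
Forum Math. Sigma \textbf{12} (2024), e30.

\bibitem{LW} N.~Loehr and G.~Warrington,
\emph{Square $q,t$-lattice paths and $\nabla(p_n)$},
Trans. Amer. Math. Soc. \textbf{359} (2007), 649--669.

\bibitem{Mel} A.~Mellit,
\emph{Toric braids and $(m,n)$-parking functions},
Duke Math. J. \textbf{170} (2021), 4123--4169.

\bibitem{Mos} J.~Moser,
\emph{Finitely many mass points on the line under the influence of an exponential
potential: an integrable system}, Lecture Notes in Phys. \textbf{38}, Springer,
1975, 467--497.

\bibitem{Ser} E.~Sergel,
\emph{A proof of the square paths conjecture},
J. Combin. Theory Ser. A \textbf{152} (2017), 363--379.

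\bibitem{Sta} R.~P.~Stanley,
\emph{Enumerative combinatorics, Volume 1}, second edition,
Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
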